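\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defn}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Factorization Theorem\\ for Quaternionic Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Fabritiis, Gentili and Sarfatti proved that a nonzero function in the quaternionic Hardy space $H^p(\B)$, $0<p\le+\infty$, is the $*$-product of a zero-free function and a Blaschke product, and that it splits into an outer, a singular and a Blaschke factor if it preserves a slice. We give a short proof of both statements, which also shows that the hypothesis on the slice is unnecessary. Regular functions are treated as holomorphic $2\times2$ matrices. We quote only their power series expansion and textbook results of classical analysis.
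\end{abstract}

\section{Introduction}

Slice regularity, due to Gentili and Struppa \cite{GS}, carries much of the function theory of one complex variable over to the quaternions $\HH$; the standard reference is \cite{GSS}. We write $\B$ for the open unit ball of $\HH$ and $\s$ for the set of solutions of $I^2=-1$. The planes $L_I=\rr+\rr I$, $I\in\s$, are called slices. A function $f:\B\to\HH$ is \emph{regular} if on each disc $\B_I=\B\cap L_I$ it is of class $C^1$ and $(\p_x+I\p_y)f(x+yI)=0$. By \cite{GS}, this happens exactly when $f$ is the sum of a power series $\sum_{n\ge0}q^nc_n$, $c_n\in\HH$, convergent in $\B$. The \emph{$*$-product} is the Cauchy product of such series, and $f^{-*}$ denotes the inverse for this product.

\begin{defn}
For $0<p<+\infty$, a regular function $f$ belongs to $H^p(\B)$ when
\[
\sup_{I\in\s}\ \sup_{0<r<1}\int_{-\pi}^{\pi}|f(re^{I\theta})|^p\,d\theta<+\infty .
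\]
It belongs to $H^\infty(\B)$ when it is bounded.
\end{defn}

\noindent De Fabritiis, Gentili and Sarfatti \cite{dFGS} developed the theory of these spaces and proved the following factorization results for $f\in H^p(\B)$, $f\not\equiv0$, $0<p\le+\infty$. The terminology is recalled in Section \ref{factorization}, and the numbers refer to the arXiv version of their paper.
\begin{itemize}
\item[(A)] One has $f=h*B$, with $h$ regular and zero-free and $B$ a Blaschke product (Theorem 5.13).
\item[(B)] If $f(\B_I)\subset L_I$ for some $I\in\s$, then $f=E*U$, where $E\in H^p(\B)$ is outer and has the same boundary modulus as $f$, and $U$ is inner. Moreover $U=S*B$, with $S$ singular and $B$ a Blaschke product (Theorem 5.16 and Corollary 5.17).
\end{itemize}
Our Theorem \ref{main} gives the conclusion of (B) for every nonzero $f\in H^p(\B)$, and (A) follows with $h=E*S$.

In Section \ref{preliminaries} we attach to $f$ a holomorphic $2\times2$ matrix $\m f$, and observe that the values of $|f|$ on the sphere $x+y\s$ are the lengths of the vectors $v\m f(x+iy)$, $|v|=1$. Section \ref{boundary} extends this observation to the boundary. In Section \ref{factorization} the Blaschke product is obtained by dividing out the zeros of a determinant, and the outer factor by one orthogonal projection.

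The proofs in \cite{dFGS} rest on the formula $f*g(q)=f(q)g(f(q)^{-1}qf(q))$. They have to follow the change of variable in this formula up to the boundary, and to treat spherical and isolated zeros separately. Neither task arises here, because matrices are multiplied pointwise and one lemma removes zeros of any type and multiplicity. The closest later result is the inner-outer factorization of all nonzero functions in $H^2(\B)$, due to Monguzzi and Sarfatti \cite{MS}; see also \cite{MSS}. They deduce it from a description of the shift invariant subspaces of slice $L^2$ functions and from the equivalence of outer and cyclic functions, using the boundary theory of \cite{dFGS}. Our Proposition \ref{outer} rests on the same Hilbert space idea, but needs none of these results and covers every $p$. We are not aware of an earlier statement of Theorem \ref{main} in this generality.

The tools themselves are known. The matrix form of the $*$-product is used, for instance, in \cite{ACKS,LLZ}. The projection argument is that of Helson and Lowdenslager \cite{HL}, and the reduction to bounded functions is the classical device of F. and R. Nevanlinna. Dividing a matrix function by elementary Blaschke factors goes back to Potapov \cite{Pot}. Quaternionic Blaschke products come from \cite{ACS}, and finitely many zeros are removed one at a time in \cite{BW}. Our contribution is to combine these tools through Lemma \ref{rows}, and to add a compactness argument that arranges infinitely many factors in the required order.

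\section{Preliminaries}\label{preliminaries}

We identify $\HH$ with the real algebra of the matrices
\[
a=\begin{pmatrix}\alpha&\beta\\-\overline\beta&\overline\alpha\end{pmatrix},\qquad \alpha,\beta\in\C .
\]
Complex numbers act as scalars, so that $i$ commutes with every matrix and is \emph{not} an element of $\HH$. We write $|v|$ for the Euclidean length of a vector, and $\|A\|$ and $A^\dagger$ for the operator norm and the adjoint of a matrix. For $a\in\HH$ we have $\overline a=a^\dagger$ and $aa^\dagger=a^\dagger a=|a|^2=\det a$. Two facts follow.
\begin{itemize}
\item[(H1)] If $v$ is a unit row vector, then $a\mapsto va$ is a real linear isometry of $\HH$ into $\C^2$. It is onto, since both spaces have real dimension $4$. The same holds for $a\mapsto au$, if $u$ is a unit column vector.
\item[(H2)] For $x,y\in\rr$ and $I\in\s$, the matrix $x+yI$ is normal, with trace $2x$ and determinant $x^2+y^2$. Hence it is unitarily diagonalizable, with eigenvalues $x+iy$ and $x-iy$.
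\end{itemize}

Let $\D$ be the unit disc of $\C$. Let $\R$ be the set of holomorphic functions $\D\to M_2(\C)$ whose Taylor coefficients at $0$ lie in $\HH$ or, equivalently, whose values on $(-1,1)$ lie in $\HH$. The correspondence
\[
f(q)=\sum_{n\ge0}q^nc_n\quad\longleftrightarrow\quad \m f(z)=\sum_{n\ge0}z^nc_n
\]
is a bijection from the regular functions on $\B$ onto $\R$, and it turns $f*g$ into the pointwise product $\m f\m g$. A boldface letter will always denote the matrix of the regular function with the same name.

\begin{lem}\label{rows}
For every unit row vector $v$ there is $I\in\s$ with $vI=iv$, and every $I\in\s$ arises in this way. For such a pair, every regular $f$ and every $x+iy\in\D$,
\begin{equation}\label{row}
vf(x+yI)=v\m f(x+iy),\qquad\text{and so}\qquad |f(x+yI)|=|v\m f(x+iy)| .
\end{equation}
In particular
\begin{equation}\label{norm}
\max_{I\in\s}|f(x+yI)|=\|\m f(x+iy)\|=\|\m f(x-iy)\| .
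\end{equation}
\end{lem}

\begin{proof}
By (H1) some $I\in\HH$ satisfies $vI=iv$. Then $v(I^2+1)=0$, so $I^2=-1$. Conversely, every $I\in\s$ has the eigenvalue $i$, by (H2). Summing the identities $v(x+yI)^nc_n=(x+iy)^nvc_n$ gives \eqref{row}. Taking the maximum over $v$, and using $\s=-\s$, gives \eqref{norm}.
\end{proof}

\noindent Thus $f$ is zero-free if and only if $\det\m f$ is, and locally uniform convergence means the same for regular functions and for their matrices.

Let $\T=\p\D$, let $dm$ be normalized arc length on $\T$, and let $P[\,\cdot\,]$ denote the Poisson integral. The scalar Blaschke factors are $b_0(z)=z$ and $b_\zeta(z)=\frac{\overline\zeta}{|\zeta|}\frac{\zeta-z}{1-\overline\zeta z}$ for $0<|\zeta|<1$. From the theory of scalar Hardy spaces we use the following facts; see \cite[Chapters 2 and 3]{duren} or \cite[Chapters 15 and 17]{Rudin}.

\begin{teo}\label{classical}
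Let $0<p\le+\infty$.
\begin{itemize}
\item[\rm(i)] A function $\phi\in H^p(\D)$ has radial limits almost everywhere. They form a function in $L^p(\T)$, still denoted by $\phi$. If $\phi\not\equiv0$, then $\log|\phi|\le P[\log|\phi|]$ in $\D$.
\item[\rm(ii)] The boundary functions of $H^2(\D)$ are the elements of $L^2(\T)$ whose Fourier coefficients of negative index vanish. For $\phi\in H^2(\D)$, the Taylor and Fourier coefficients agree and $\phi=P[\phi]$.
\item[\rm(iii)] If $\rho\in L^p(\T)$ and $\rho\ge1$, then $w(z)=\exp\int_\T\frac{t+z}{t-z}\log\rho(t)\,dm(t)$ belongs to $H^p(\D)$. It satisfies $\log|w|=P[\log\rho]$ in $\D$ and $|w|=\rho$ almost everywhere on $\T$.
\item[\rm(iv)] The zeros $z_k$ of a nonzero function in $H^\infty(\D)$, listed with multiplicity, satisfy $\sum(1-|z_k|)<+\infty$. The product $\prod b_{z_k}$ converges locally uniformly and has exactly these zeros, with the same multiplicities.
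\end{itemize}
\end{teo}

\section{The spaces $H^p(\B)$ and their boundary values}\label{boundary}

We set $\tilde f(q)=\lim_{r\to1^-}f(rq)$ for those $q\in\p\B$ where the limit exists. On $\p\B$, ``almost everywhere'' refers to surface measure.

\begin{pro}\label{dictionary}
Let $p,s\in(0,+\infty]$. A regular function $f$ belongs to $H^p(\B)$ if and only if the entries of $\m f$ belong to $H^p(\D)$, and then $\tilde f$ exists almost everywhere. If $f\in H^p(\B)$ and $g\in H^s(\B)$, then $|\tilde f|=|\tilde g|$ almost everywhere on $\p\B$ if and only if, for almost every $t\in\T$,
\begin{equation}\label{equalmod}
|v\m f(t)|=|v\m g(t)|\quad\text{for all row vectors }v .
\end{equation}
\end{pro}

\begin{proof}
If $f\in H^p(\B)$, then \eqref{row} with $v=(1,0)$ and $v=(0,1)$ shows that the entries of $\m f$ are in $H^p(\D)$. The converse follows from \eqref{norm}.

Suppose that $\m f$ has a radial limit at $e^{i\theta}$, as it does for almost every $\theta$. By \eqref{row} and (H1), $\tilde f(e^{I\theta})$ exists for every $I\in\s$, and $|\tilde f(e^{I\theta})|=|v\m f(e^{i\theta})|$ whenever $|v|=1$ and $vI=iv$. Moreover $\tilde f(e^{I\theta})$ is an affine function of $I$, because $f(re^{I\theta})=\sum r^n(\cos n\theta+I\sin n\theta)c_n$ is. The same applies to $g$. In the coordinates $(\theta,I)$, surface measure is the product of $\sin^2\theta\,d\theta$ and the area measure of $\s$. By Fubini's theorem and continuity in $I$, the equality $|\tilde f|=|\tilde g|$ holds almost everywhere if and only if, for almost every $\theta$, it holds at $e^{I\theta}$ for all $I\in\s$. This is \eqref{equalmod}.
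\end{proof}

\section{Factorization theorems}\label{factorization}

The following notions are those of \cite{dFGS}.

\begin{defn}
A regular function $U$ is \emph{inner} if $|U|\le1$ on $\B$ and $|\widetilde U|=1$ almost everywhere. It is \emph{singular} if it is inner and zero-free. A function $E\in H^p(\B)$ is \emph{outer} if $|g|\le|E|$ on $\B$ whenever $g\in H^s(\B)$ for some $s>0$ and $|\tilde g|=|\widetilde E|$ almost everywhere.
\end{defn}

\noindent In \cite{dFGS} the competitors $g$ are taken in $H^1(\B)$ or in $H^p(\B)$; allowing every exponent only strengthens our conclusions. By \eqref{norm} and Proposition \ref{dictionary}, $U$ is inner if and only if $\|\m U\|\le1$ in $\D$ and $\m U$ is unitary almost everywhere on $\T$.

\begin{defn}
Set $M_0(q)=q$ and $M_a(q)=(1-q\overline a)^{-*}*(a-q)\frac{\overline a}{|a|}$ for $a\in\B\setminus\{0\}$. A \emph{Blaschke product} is a product $M_{a_1}*M_{a_2}*\cdots$ which is either finite (possibly empty) or locally uniformly convergent in $\B$.
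\end{defn}

\noindent By (H2), a point $a\in\B$ equals $\diag(\zeta,\overline\zeta)$ in some orthonormal basis, with $|\zeta|=|a|$. In the same basis
\begin{equation}\label{diag}
\m M_a=\diag(b_\zeta,b_{\overline\zeta}).
\end{equation}
Since $1-b_\zeta(z)=(1-|\zeta|)(1+\overline\zeta z/|\zeta|)/(1-\overline\zeta z)$ for $\zeta\ne0$, we get, for all $a\in\B$ and $z\in\D$,
\begin{equation}\label{tail}
\|\m M_a(z)\|\le1,\qquad \|1-\m M_a(z)\|\le\frac{2(1-|a|)}{1-|z|}.
\end{equation}

We begin with the extraction of the zeros.

\begin{lem}\label{division}
Let $\m f\in\R$ satisfy $\|\m f\|\le1$ in $\D$, and let $\det\m f(\zeta)=0$ for some $\zeta\in\D$. Then $\m f=\m g\m M_a$, where $\m g\in\R$, $\|\m g\|\le1$ in $\D$, and $a\in\B$ has eigenvalues $\zeta,\overline\zeta$.
\end{lem}

\begin{proof}
Take a unit column vector $u$ with $\m f(\zeta)u=0$ and, by (H1), a quaternion $a$ with $au=\zeta u$. By (H2), a unit vector $u'$ orthogonal to $u$ satisfies $au'=\overline\zeta u'$. Write $\m f=\sum z^nc_n$ and consider the quaternion $c=\sum c_na^n$. Since $cu=\m f(\zeta)u=0$, we have $c=0$, and therefore $\m f(\overline\zeta)u'=cu'=0$. By \eqref{diag}, the matrix $\m g=\m f\m M_a^{-1}$ satisfies
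\[
\m gu=\m fu/b_\zeta,\qquad \m gu'=\m fu'/b_{\overline\zeta},
\]
so it is holomorphic in $\D$. Its values on $(-1,1)$ are quaternions, so $\m g\in\R$. Finally $\|\m M_a(z)^{-1}\|\to1$ as $|z|\to1$, and the maximum principle gives $\|\m g\|\le1$.
\end{proof}

\begin{pro}\label{blaschke}
Every inner function $U$ can be written as $U=S*B$, where $S$ is singular and $B$ is an inner Blaschke product.
\end{pro}

\begin{proof}
The function $d=\det\m U$ is bounded and not identically zero, and $d(x)=|U(x)|^2\ge0$ for $x\in(-1,1)$. Hence its non-real zeros come in conjugate pairs and its real zeros have even order. We can thus list its zeros, with multiplicity, as $\zeta_1,\overline\zeta_1,\zeta_2,\overline\zeta_2,\dots$, and $\sum(1-|\zeta_k|)<+\infty$ by Theorem \ref{classical}(iv).

An application of Lemma \ref{division} at $\zeta_k$ divides the determinant by $b_{\zeta_k}b_{\overline\zeta_k}$, and so deletes just the pair $\zeta_k,\overline\zeta_k$ from the list. Applying the lemma at $\zeta_N,\zeta_{N-1},\dots,\zeta_1$, in this order, we obtain
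\begin{equation}\label{finite}
\m U=\m S_N\m M_{a_{N,1}}\cdots\m M_{a_{N,N}},\qquad \m S_N\in\R,\quad\|\m S_N\|\le1,
\end{equation}
where $a_{N,k}$ has eigenvalues $\zeta_k,\overline\zeta_k$. If the list is finite, we take $N$ to be the number of pairs and write \eqref{finite} as $\m U=\m S\m B$, with $\m S=\m S_N$.

If the list is infinite, Montel's theorem and a diagonal argument give a subsequence of indices $N$ along which $\m S_N\to\m S\in\R$ locally uniformly and $a_{N,k}\to a_k$ for each $k$. The limit $a_k$ still has eigenvalues $\zeta_k,\overline\zeta_k$. For matrices of norm at most $1$, telescoping gives $\|A_1\cdots A_n-A_1'\cdots A_n'\|\le\sum\|A_k-A_k'\|$. Together with \eqref{tail}, this shows that $\m B=\m M_{a_1}\m M_{a_2}\cdots$ converges locally uniformly, and that
\[
\|\m M_{a_{N,1}}(z)\cdots\m M_{a_{N,N}}(z)-\m M_{a_1}(z)\cdots\m M_{a_N}(z)\|\le\sum_{k\le N}\|\m M_{a_{N,k}}(z)-\m M_{a_k}(z)\| .
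\]
The $k$-th term tends to $0$ along the subsequence and is at most $4(1-|\zeta_k|)/(1-|z|)$. The sum therefore tends to $0$ by dominated convergence, and \eqref{finite} again yields $\m U=\m S\m B$.

In both cases $\|\m S\|\le1$ and $\|\m B\|\le1$. The function $\det\m B=\prod b_{\zeta_k}b_{\overline\zeta_k}$ has the same zeros as $d$, with the same multiplicities, so $\det\m S$ has none. At almost every point of $\T$ we have $|v|=|v\m S\m B|\le|v\m S|\le|v|$ for all $v$. At such a point $\m S$ is unitary, and hence so is $\m B$.
\end{proof}

We now construct the outer factor.

\begin{pro}\label{outer}
Let $0<p\le+\infty$ and $f\in H^p(\B)$, $f\not\equiv0$. Then $f=E*U$, where $U$ is inner and $E\in H^p(\B)$ is a zero-free outer function with $|\widetilde E|=|\tilde f|$ almost everywhere.
\end{pro}

\begin{proof}
\emph{Reduction to a bounded function.} Let $w$ be given by Theorem \ref{classical}(iii) with $\rho(t)=1+\|\m f(t)\|$. By \eqref{norm} we have $\rho(\overline t)=\rho(t)$, so $w$ is real on $(-1,1)$. By Theorem \ref{classical}(i), every nonzero entry $\phi$ of $\m f$ satisfies
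\begin{equation}\label{bounded}
\log|\phi|\le P[\log\rho]=\log|w|\quad\text{in }\D .
\end{equation}
Hence $\m f_0=\m f/w$ is a bounded element of $\R$.

\emph{Construction of the factors.} For elements $X=\sum z^nx_n$ and $Y=\sum z^ny_n$ of $\R$ with entries in $H^2(\D)$, put
\[
[X,Y]=\int_\T XY^\dagger\,dm=\sum_{n\ge0}x_n\overline{y_n}\in\HH .
\]
These elements form a real Hilbert space with inner product $\operatorname{Re}[X,Y]$, in which convergence is entrywise convergence in $L^2(\T)$. Let $V$ be the closure of the subspace of all products $zQ\m f_0$, where $Q\in\R$ is a polynomial. The elements of $V$ vanish at $0$ to a higher order than $\m f_0$, so $\m f_0\notin V$. Let $\m U$ be the component of $\m f_0$ orthogonal to $V$, normalized by $[\m U,\m U]=1$. Then $Q_k\m f_0\to\m U$ for some polynomials $Q_k\in\R$, and so $z^n\m U\in V$ for $n\ge1$.

If $X\in V$ and $a\in\HH$, then $aX\in V$ and $\operatorname{Re}(a[X,\m U])=0$. Since $a$ is arbitrary, $[X,\m U]=0$. Taking $X=z^n\m U$ and $X=z^n\m f_0$ we get
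\[
\int_\T t^n\,\m U\m U^\dagger\,dm=0,\qquad \int_\T t^n\,\m f_0\m U^\dagger\,dm=0\qquad(n\ge1).
\]
The first relation and its adjoint show that $\m U\m U^\dagger$ equals its mean $[\m U,\m U]=1$ almost everywhere on $\T$. As $\m U=P[\m U]$, the function $U$ is inner. The second relation shows that the Fourier coefficients of negative index of the bounded function $\m f_0\m U^\dagger$ vanish. The others are the quaternions $[\m f_0,z^n\m U]$. Hence $\m f_0\m U^\dagger$ is the boundary function of a bounded $\m E_0\in\R$. We have $\m f_0=\m E_0\m U$ on $\T$, and therefore in $\D$. Set $\m E=w\m E_0$. Then $f=E*U$, and Proposition \ref{dictionary} gives $E\in H^p(\B)$ and $|\widetilde E|=|\tilde f|$ almost everywhere.

\emph{The function $E$ is zero-free and outer.} In $L^2(\T)$ we have
\[
Q_k\m E_0=Q_k\m f_0\m U^\dagger\longrightarrow\m U\m U^\dagger=1 .
\]
Hence $Q_k(z)\m E_0(z)\to1$ for each $z\in\D$. It follows that $\m E_0(z)$ is invertible, so that $E$ is zero-free, and that $Q_k(z)\to\m E_0(z)^{-1}$.

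Let $g\in H^s(\B)$ satisfy $|\tilde g|=|\widetilde E|$ almost everywhere. By \eqref{equalmod}, $\|\m g\|=\|\m f\|\le\rho$ almost everywhere on $\T$. So \eqref{bounded} holds for the entries of $\m g$ too, and $\m g_0=\m g/w$ is bounded. For any row vector $v$ and any $z\in\D$, the Poisson formula and \eqref{equalmod}, applied to the vectors $vQ_k(t)$, give
\[
|vQ_k(z)\m g_0(z)|\le P\big[\,|vQ_k\m g_0|\,\big](z)=P\big[\,|vQ_k\m E_0|\,\big](z)\longrightarrow|v| .
\]
Thus $|v\m E(z)^{-1}\m g(z)|\le|v|$. Replacing $v$ by $v\m E(z)$ we obtain $|v\m g(z)|\le|v\m E(z)|$ for all $v$ and $z$. By Lemma \ref{rows}, this says that $|g|\le|E|$ on $\B$.
\end{proof}

The two propositions give (A) and (B), with no assumption on slices.

\begin{teo}\label{main}
Let $0<p\le+\infty$ and $f\in H^p(\B)$, $f\not\equiv0$. Then
\[
f=E*S*B,
\]
where $E\in H^p(\B)$ is outer, $|\widetilde E|=|\tilde f|$ almost everywhere on $\p\B$, $S$ is singular and $B$ is a Blaschke product. Moreover $B$ and $S*B$ are inner, and $h=E*S$ is a zero-free function in $H^p(\B)$.
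\end{teo}

\begin{proof}
Write $f=E*U$ by Proposition \ref{outer} and $U=S*B$ by Proposition \ref{blaschke}. The matrix $\m h=\m E\m S$ is invertible at every point of $\D$, and its entries belong to $H^p(\D)$.
\end{proof}

\begin{oss}
Under the hypothesis of (B), the factors can also be read off directly from the scalar ones, and they then preserve $L_I$. In an orthonormal basis where $I=\diag(i,-i)$, the elements of $\R$ with coefficients in $L_I$ are the matrices $D_\phi(z)=\diag\big(\phi(z),\overline{\phi(\overline z)}\big)$ with $\phi$ holomorphic. So $\m f=D_\phi$ with $\phi\in H^p(\D)$. By \cite[Theorem 2.8]{duren}, $\phi=\omega\sigma b$, where $\omega\in H^p(\D)$ satisfies $\log|\omega|=P[\log|\omega|]$, $\sigma$ is a zero-free inner function and $b$ is a product of factors $b_\zeta$. Take $\m E=D_\omega$, $\m S=D_\sigma$ and $\m B=D_b$. In view of \eqref{diag}, only the outer property needs checking. If $g\in H^s(\B)$ and $|\tilde g|=|\widetilde E|$, then $\m E^{-1}\m g$ is unitary almost everywhere on $\T$ by \eqref{equalmod}, and its entries are bounded by Theorem \ref{classical}(i). Hence $\|\m E^{-1}\m g\|\le1$ in $\D$, that is, $|g|\le|E|$.
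\end{oss}

\end{document}
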